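# Open Dicke model with infinitesimal disorder: exact steady state and a shifted superradiance threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady state of $N$ two-level atoms in a lossy cavity when the atomic frequencies carry weak static disorder. The disorder breaks the conservation of total spin, on which the standard theory of the open Dicke transition rests. For every $N$, we prove that it selects a unique steady state whose weak-disorder limit does not depend on the disorder realization. We then solve this state for $N\to\infty$, in both phases, without a thermal ansatz or an assumed factorization. The atoms acquire the non-equilibrium distribution function of the photons, evaluated at their own transition frequency. The transition survives, but its squared critical coupling is multiplied by $(\omega_0^2+\kappa^2+\omega_z^2)/(2\omega_0\omega_z)$. Above the new threshold $g_*$, the number of photons per atom is exactly $(1-g_*^2/g^2)/2$.

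## I. Introduction

Pumped atoms in an optical cavity realize a dissipative version of the Dicke transition [1,2]. Dalla Torre, Diehl, Lukin, Sachdev and Strack [3] showed that the photon distribution function is thermal at low frequencies, and that this controls the critical exponents. Their treatment of cavity loss, like those of Refs. [1,4,5], fixes the total spin at its maximal value. The total spin is conserved, however, only if the atoms are exactly identical. It is natural to ask which state is reached when they are not.

When each atom has its own bath, that bath shifts or destroys the transition [3,6,7]. Tong, Alaeian and Robicheaux [8] treated weak local decay and dephasing by degenerate perturbation theory in the total-spin sectors. Sensitivity to weak symmetry breaking is also known in collective decay [9,10] and in cavity cooling [11]. Static disorder supplies no bath, so the steady state must be selected by the cavity itself.

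That a cavity can impose its distribution function on matter has been found diagrammatically for multimode glasses [12] and for fermions [13,14]. Closest in its conclusions is the work of Bezvershenko *et al.* [15] on interacting bosons. Assuming that the atoms thermalize internally, they obtained a shifted threshold and a saturating photon number. The rigorous mean-field theory of Ref. [16] takes $N\to\infty$ at fixed time, and does not select a steady state.

Here we solve the selection problem for static frequency disorder, taking the disorder strength to zero first and $N\to\infty$ afterwards. The cavity mode is kept exactly, and the frequencies, loss rate and coupling are arbitrary positive numbers. All errors are controlled. The result extends the low-frequency description of photon fluctuations in Ref. [3] to a finite-frequency law, which fixes the state of the atoms and the phase diagram.

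Section II defines the model and states the results. Section III derives the steady state at finite $N$ in terms of transition rates between total-spin sectors. These rates are computed in Sec. IV, and the observables in Sec. V. Section VI summarizes. Three appendices prove the required estimates for the clean model.

## II. Steady state of the weakly disordered Dicke model

With $\mathbf S=\frac12\sum_i\boldsymbol\sigma_i$ and $N\ge2$, the clean model is

$$H=\omega_0a^\dagger a+\omega_zS_z+\frac{2g}{\sqrt N}S_x(a+a^\dagger),\qquad \mathcal L\rho=-i[H,\rho]+\kappa\big(2a\rho a^\dagger-\{a^\dagger a,\rho\}\big).\tag{1}$$

We shift the frequency of atom $i$ by $\delta\xi_i$, where the $\xi_i$ are arbitrary, pairwise distinct real numbers:

$$\partial_t\rho=\mathcal L\rho-i\delta[V_z,\rho],\qquad \mathbf V=\tfrac12\sum_i\xi_i\boldsymbol\sigma_i .\tag{2}$$

We use the abbreviations

$$\Omega^2=\omega_0^2+\kappa^2,\qquad J=\frac{4g^2\omega_0}{\Omega^2},\qquad F(\omega)=\frac{\omega^2+\Omega^2}{2\omega_0\omega}.\tag{3}$$

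The usual threshold $g_c^2=\omega_z\Omega^2/4\omega_0$ corresponds to $J=\omega_z$. The function $F$ is the ratio of noise to damping in the Langevin equation of Ref. [3] for the quadrature $a+a^\dagger$. At low frequencies $F\simeq2T_{\rm eff}/\omega$, with $T_{\rm eff}=\Omega^2/4\omega_0$.

### A. Sideband argument

We begin with a heuristic argument, which is not used in the proofs. Let the total spin be $j=sN/2$. In mean-field theory, each atom then has the transition frequency

$$E(s)=\max(\omega_z,Js).\tag{4}$$

The cavity cools and heats a single such atom at rates proportional to $1/[\kappa^2+(\omega_0\mp E)^2]$, as in sideband thermometry [17]. Their balance gives the polarization $1/F(E)$. This suggests the self-consistency condition

$$s_*\,F\big(E(s_*)\big)=1 .\tag{5}$$

The function $sF(E(s))$ increases strictly from $0$ to a value above $1$ on $0\le s\le 1$, so the solution $s_*$ is unique. The argument ignores that the other atoms screen the cavity field at precisely the frequency $E$. Its conclusion is nevertheless exact.

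### B. Critical coupling and photon number

We prove three statements.

**Result 1 (any $N$).** For small $\delta\neq0$, Eq. (2) has a unique steady state. As $\delta\to0$, it converges in trace norm to a state $\rho_*$ that does not depend on the $\xi_i$. This state is given by Eq. (14).

**Result 2 (total spin).** For every $g>0$, the probability $P_j$ of total spin $j=sN/2$ in $\rho_*$ satisfies, uniformly in $j$ as $N\to\infty$,

$$-\frac1N\ln P_j=I(s)+o(1),\qquad I(s)=\int_{s_*}^{s}\left[\operatorname{artanh}s'-\operatorname{artanh}\frac1{F(E(s'))}\right]ds' .\tag{6}$$

**Result 3 (observables).** The superradiance transition of $\rho_*$ occurs at

$$g_*^2=F(\omega_z)\,g_c^2=\frac{\Omega^2(\Omega^2+\omega_z^2)}{8\omega_0^2}.\tag{7}$$

As $N\to\infty$,

$$\langle a^\dagger a\rangle\to\frac{\Omega^2}{8\omega_0^2}\,\frac{g^2}{g_*^2-g^2}\quad(g<g_*),\qquad \frac{\langle a^\dagger a\rangle}{N}\to\frac12\Big(1-\frac{g_*^2}{g^2}\Big)\quad(g>g_*).\tag{8}$$

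For $g\ne g_*$, the state of any fixed number $k$ of atoms converges to $\frac12(\varrho_+^{\otimes k}+\varrho_-^{\otimes k})$, where

$$\varrho_\pm=\frac12-\frac{\omega_0(\omega_z\sigma^z\pm h_*\sigma^x)}{\Omega^2+\omega_z^2+h_*^2},\qquad h_*^2=\frac{8\omega_0^2}{\Omega^2}\max(g^2-g_*^2,0).\tag{9}$$

Since $F>1$, the threshold is always higher than $g_c$. For $\omega_0=\kappa=10^3\omega_z$, for example, $g_*^2\approx10^3g_c^2$.

## III. Degenerate perturbation theory at finite $N$

We write $\mathcal L^*$ for the Heisenberg generator and set $w=N+a^\dagger a$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Positive constants $c,C$ may change from line to line, and do not depend on $N$ or $j$.

### A. Total-spin sectors

The Hilbert space is $\bigoplus_j\mathcal H_j\otimes\mathcal M_j$. Here $\mathcal H_j$ describes a spin $j$ and the cavity. The multiplicity space $\mathcal M_j$, on which $\mathcal L$ acts trivially, has dimension

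$$d_j=\frac{2j+1}{N/2+j+1}\binom{N}{N/2-j}.$$

By the Wigner–Eckart theorem, the only nonzero blocks of $\mathbf V$ are

$$\mathbf S\otimes K_j\quad(j\to j),\qquad \mathbf T^+\otimes R_j\quad(j\to j+1),\qquad \mathbf T^-\otimes R_j^\dagger\quad(j+1\to j).\tag{10}$$

We normalize $T_z^+|j,m\rangle=\sqrt{1-m^2/(j+1)^2}\,|j+1,m\rangle$ and $\mathbf T^-=(\mathbf T^+)^\dagger$. The disorder enters only through the matrices $K_j=K_j^\dagger$ and $R_j$.

Appendix A shows that $\mathcal L$ has a unique steady state $\rho_j$ on $\mathcal H_j$, whose averages we denote by $\langle\cdot\rangle_j$. It also shows that zero is an isolated semisimple eigenvalue of $\mathcal L$ in the norm $\|w^{1/2}Xw^{1/2}\|_1$. Define the zero-frequency noise of an operator $O$ by

$$\Gamma_j[O]=\lim_{\nu\to0^+}2\,\mathrm{Re}\int_0^\infty dt\,e^{-\nu t}\,\mathrm{tr}\big[O^\dagger e^{t\mathcal L}(O\rho_j)\big].\tag{11}$$

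As a power spectrum, $\Gamma_j$ is a nonnegative quadratic form. We need the rates $\Gamma_j^\pm=\Gamma_j[T_z^\pm]$ and $\Gamma_j^0=\Gamma_j[S_z-\langle S_z\rangle_j]$.

Appendix B proves two estimates, valid in all sectors. First, there is a fixed $q$ such that any coherence $X$ between two different sectors decays as

$$\|e^{t\mathcal L}X\|_1\le C(1+t)^{-2}\,\|w^qXw^q\|_1 .\tag{12}$$

Second,

$$N^{-C}\le\Gamma_j^\pm\le N^C,\qquad \Gamma_j^0>0\ \text{ for } j>0 .\tag{13}$$

### B. Detailed balance between sectors

We now show that the limiting state is

$$\rho_*=\bigoplus_jp_j\,\rho_j\otimes\mathbb 1_{\mathcal M_j},\qquad \frac{p_{j+1}}{p_j}=\frac{\Gamma_j^+}{\Gamma_{j+1}^-},\qquad\sum_jd_jp_j=1 .\tag{14}$$

In this subsection $N$ is fixed. By Eq. (12), the kernel of $\mathcal L$ consists of the operators $\bigoplus_j\rho_j\otimes M_j$. The spectral projector $\mathcal P$ onto it keeps the diagonal blocks, and obtains $M_j$ by tracing over $\mathcal H_j$.

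Let $\rho_\delta$ be any steady state of Eq. (2), and let $\mathcal L_1=-i[V_z,\cdot\,]$. The map $\mathcal L_1$ is bounded in the weighted norm, and $\rho_\delta$ is bounded uniformly in $\delta$ by Eq. (A1). Stationarity means

$$\mathcal P\mathcal L_1\rho_\delta=0,\qquad (1-\mathcal P)\rho_\delta=-\delta\,\mathcal L^{-1}(1-\mathcal P)\mathcal L_1\rho_\delta=O(\delta).$$

Write $\mathcal P\rho_\delta=\bigoplus_j\rho_j\otimes M_j$ and $M=\bigoplus_jM_j$. Inserting the second relation into the first and using Eq. (10) gives

$$-i[H',M]+\delta\sum_j\Big(\Gamma_j^0\,\mathcal D[K_j]+\Gamma_j^+\,\mathcal D[R_j]+\Gamma_{j+1}^-\,\mathcal D[R_j^\dagger]\Big)M=O(\delta^2),\tag{15}$$

where $\mathcal D[O]M=OMO^\dagger-\frac12\{O^\dagger O,M\}$. The block-diagonal Hermitian matrix $H'$ contains the first-order terms $\langle S_z\rangle_jK_j$ and the second-order level shifts.

Multiply Eq. (15) by $A=\bigoplus_jA_j$, with $A_j=M_j/p_j$, and take the trace. The commutator drops out because $[A,M]=0$. Since $p_j\Gamma_j^+=p_{j+1}\Gamma_{j+1}^-$, the rest is a sum of squares:

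$$\sum_jp_j\Big(\tfrac12\Gamma_j^0\,\|[K_j,A_j]\|_2^2+\Gamma_j^+\,\|A_{j+1}R_j-R_jA_j\|_2^2\Big)=O(\delta).\tag{16}$$

By Eq. (13), every limit point of $A$ commutes with $\mathbf V$. It commutes with $\mathbf S$ by construction. Repeated commutators of the components of $\mathbf V$ generate $\sum_i\xi_i^k\boldsymbol\sigma_i$ for all $k\geq1$. Because the $\xi_i$ are distinct, Vandermonde inversion then gives each $\boldsymbol\sigma_i$ separately. The limit of $A$ is therefore a multiple of the identity, and normalization gives $\rho_\delta\to\rho_*$.

If a Lindblad equation has two steady states, the positive and negative parts of their difference are also stationary. It then has two steady states with orthogonal supports. These cannot both be close to $\rho_*$, so $\rho_\delta$ is unique for small $\delta$. This proves Result 1.

## IV. Transition rates at large $N$

We call a sector *regular* if $s\ge1/\ln^2N$ and $|Js-\omega_z|\ge\omega_z/\ln^2N$. We will show that, uniformly over regular sectors,

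$$\Gamma_j^\pm=\frac{2\kappa}{Ng^2s^2\omega_0^2}\Big[\kappa^2+\big(\omega_0\pm E(s)\big)^2\Big]\big(1+o(1)\big).\tag{17}$$

In this section and in Appendix C, the constants $C$ and $1/c$ may contain powers of $\ln N$. A quantity is *negligible* if it is $O(N^{-k})$ for every $k$.

### A. Phase-space representation

Let $z=(\alpha,\mathbf n)$. Let $|z\rangle$ be the product of the photon coherent state of amplitude $\sqrt j\,\alpha$ and the spin coherent state along the unit vector $\mathbf n$. A smooth *symbol* $\varphi(z)$ defines the operator $\hat\varphi=\int dz\,\varphi\,|z\rangle\langle z|$, normalized by $\hat1=1$. Then $\langle\hat\varphi\rangle_j=\int\varphi\,d\mu$, where $\mu$ is the Husimi probability measure of $\rho_j$.

We use the standard multiplication rule for coherent states. Multiplying $\hat\varphi$ on either side by $a/\sqrt j$, $a^\dagger/\sqrt j$ or $\mathbf S/j$ multiplies the symbol by $\alpha$, $\bar\alpha$ or $\mathbf n$, and adds $1/j$ times a differential operator of order at most one acting on $\varphi$. In particular,

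$$\mathcal L^*\hat\varphi=\big(\dot\varphi+\mathcal Q\varphi/j\big)^{\wedge},\qquad [a,\hat\varphi]=j^{-1/2}\big(\partial_{\bar\alpha}\varphi\big)^{\wedge},\qquad \|\hat\varphi\rho_j^{1/2}\|_2^2\le\int|\varphi|^2d\mu .\tag{18}$$

The last relation is the Kadison–Schwarz inequality. In the first, $\mathcal Q$ is a second-order differential operator with polynomial coefficients and $\mathcal Q1=0$ (compare Ref. [18] for the closed model). We will not need its explicit form or its sign. The dot denotes the derivative along the mean-field flow

$$\dot\alpha=-(\kappa+i\omega_0)\alpha-i\beta n_x,\qquad \dot{\mathbf n}=\mathbf B\times\mathbf n,\qquad \mathbf B=(h,0,\omega_z),\tag{19}$$

where $h=\beta(\alpha+\bar\alpha)$ and $\beta=g\sqrt{2s}$.

The fixed points obey $n_y=0$, $h=-Jsn_x$ and $n_x(\omega_z+Jsn_z)=0$. At each of them $\mathbf B=-E\mathbf n$. The poles $n_z=\mp1$ have $E=\pm\omega_z$. For $Js>\omega_z$ there are also two superradiant points, with $E=Js$ and $n_z=-\omega_z/E$. The eigenvalues $\Lambda$ of the linearized flow solve

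$$(\Lambda^2+2\kappa\Lambda+\Omega^2)(\Lambda^2+E^2)=\Omega^2JsE\,n_z^2 .\tag{20}$$

By the Routh–Hurwitz criterion, stability means $0<JsEn_z^2<E^2$. The stable points are thus the south pole if $Js<\omega_z$, and the superradiant pair if $Js>\omega_z$. At these points $E$ is given by Eq. (4).

For imaginary $\Lambda$, the left side of Eq. (20) is real only at $\Lambda=0,\pm iE$. In a regular sector it differs there from the right side by at least $c$. Hence $|\mathrm{Re}\,\Lambda|\ge c$ for all roots.

Let $D(z)$ be the distance to the nearest stable point, and let $r=N^{-1/20}$. Appendix C proves that

$$\mu(D>r)\ \text{ is negligible},\qquad \int D^2\,d\mu\le C/j .\tag{21}$$

### B. Approximate solution of the Poisson equation

The Lindblad generator obeys the product rule

$$\mathcal L^*(Y^\dagger Y)=(\mathcal L^*Y)^\dagger Y+Y^\dagger\mathcal L^*Y+2\kappa\,[a,Y]^\dagger[a,Y].\tag{22}$$

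If $Y$ maps sector $j$ to another sector, the time integral in $\Gamma_j[\mathcal L^*Y]$ can be performed, and Eq. (12) removes the term at infinity. Equation (22) and stationarity then give

$$\Gamma_j[\mathcal L^*Y]=-2\,\mathrm{Re}\langle Y^\dagger\mathcal L^*Y\rangle_j=2\kappa\,\|[a,Y]\rho_j^{1/2}\|_2^2 .\tag{23}$$

We therefore seek $Y$ for which $Z=T_z+\mathcal L^*Y$ is small. Here $\mathbf T$ stands for either $\mathbf T^+$ or $\mathbf T^-$.

Take $Y=\mathbf T\cdot\hat{\mathbf y}$, with a vector symbol $\mathbf y$. Like every atomic vector operator, $\mathbf T$ precesses in the operator field $\mathbf B$. Moreover $\mathbf T\cdot\mathbf S=0$, because a scalar cannot change $j$, so we may subtract $\mathbf T\cdot\mathbf S\,\hat\gamma/j$ for any scalar symbol $\gamma$. Thus $Z=\mathbf T\cdot\hat{\boldsymbol\epsilon}$, with

$$\boldsymbol\epsilon=\dot{\mathbf y}-\mathbf B\times\mathbf y+\mathbf e_z-\gamma\,\mathbf n+\frac1j\big(\mathcal Q\mathbf y+\dots\big).\tag{24}$$

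The omitted terms are linear in $\mathbf y$ and $\gamma$ and contain at most one derivative.

Expand around a stable point $z_0$ with spin direction $\mathbf n_0$, and choose $\mathbf y\perp\mathbf n_0$. Count $z-z_0$ as first order and $1/j$ as second order. At each order, the component of $\boldsymbol\epsilon=0$ along $\mathbf n_0$ fixes $\gamma$.

The transverse components give a finite linear system for $\mathbf y$. Its matrix is the sum of the linearized flow, the rotation $E\,\mathbf n_0\times$, and the constant second-derivative part of $\mathcal Q/j$. The last term raises the power of $1/j$, so it is triangular and leaves the eigenvalues unchanged. These are $\pm iE+\sum_lk_l\Lambda_l$, with integers $k_l\ge0$, and have modulus at least $c$. The system can therefore be solved to any fixed order $k$, with coefficients bounded by $C$.

Multiply the solution at each stable point by a smooth cutoff $\chi$ of radius $c$, equal to one near that point, and add the pieces. Equations (18) and (21) give $\|Z\rho_j^{1/2}\|_2\le Cr^k$. Since $\boldsymbol\epsilon-\mathbf e_z$ has compact support, we also have $\|w^qZ\rho_jw^q\|_1\le CN^{2q+2}$. The Cauchy–Schwarz inequality and Eq. (12) now yield

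$$\Gamma_j[Z]\le C\int_0^\infty\min\big(r^{2k},\,N^{2q+2}t^{-2}\big)\,dt\le CN^{q+1}r^k .$$

For sufficiently large fixed $k$, this is $O(N^{-2})$. By the triangle inequality for $\sqrt{\Gamma_j}$,

$$\sqrt{\Gamma_j^\pm}=\sqrt{2\kappa/j}\;\big\|\mathbf T^\pm\cdot(\partial_{\bar\alpha}\mathbf y)^{\wedge}\rho_j^{1/2}\big\|_2+O(1/N).\tag{25}$$

### C. Cooling and heating rates

The Clebsch–Gordan coefficients give, in operator norm,

$$(T_l^{\pm})^\dagger T_{l'}^\pm=\delta_{ll'}-S_lS_{l'}/j^2\mp i\varepsilon_{ll'k}S_k/j+O(1/j).$$

By Eqs. (18) and (21), $\hat\chi\rho_j^{1/2}$ is an eigenvector of $\mathbf S/j$ with eigenvalue $\mathbf n_0$, up to an error $Cr$. On it, the matrix above equals $\bar e_{\pm,l}\,e_{\pm,l'}$ to the same accuracy, where

$$\mathbf e_\pm=\mathbf e_y\times\mathbf n_0\mp i\,\mathbf e_y .$$

With the same error, we can replace $\partial_{\bar\alpha}\mathbf y$ by its value at $z_0$. Two stable points contribute asymptotically orthogonal vectors, whose squared norms add to one. It remains to compute $|\mathbf e_\pm\cdot\partial_{\bar\alpha}\mathbf y(z_0)|$.

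At order zero, Eq. (24) gives $\gamma=n_{0z}$ and $\mathbf y=-(n_{0x}/E)\,\mathbf e_y$. Let $y_\pm$ be the first-order part of $\mathbf e_\pm\cdot\mathbf y$. Denote deviations from $z_0$ by $\Delta$, and set $\zeta=\mathbf e_\pm\cdot\Delta\mathbf n$. Then

$$\dot y_\pm\mp iEy_\pm=n_{0z}\,\zeta+\frac{n_{0x}^2}{E}\Delta h,\qquad \dot\zeta=\pm iE\zeta\pm in_{0z}\Delta h,\qquad \Delta n_x=n_{0z}\frac{\zeta+\bar\zeta}2 .$$

Write $y_\pm=c_1\Delta\alpha+c_2\Delta\bar\alpha+c_3\zeta+c_4\bar\zeta$. Comparing coefficients of $\zeta$ gives

$$i\beta(c_2-c_1)=2.$$

The remaining cavity terms depend only on $\Delta h\propto\Delta\alpha+\Delta\bar\alpha$. Subtracting the coefficients of $\Delta\alpha$ and $\Delta\bar\alpha$ therefore gives

$$(\kappa+i\omega_0\pm iE)\,c_1=(\kappa-i\omega_0\pm iE)\,c_2.$$

Together these relations imply

$$\mathbf e_\pm\cdot\partial_{\bar\alpha}\mathbf y(z_0)=c_2=-\frac{\kappa+i(\omega_0\pm E)}{\beta\omega_0}.\tag{26}$$

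This value holds at every stable point, in both phases. Hence $\Gamma_j^\pm=(2\kappa/j)|c_2|^2(1+o(1))$, which is Eq. (17).

## V. Photon and atom observables

### A. Distribution of the total spin

For neighboring regular sectors, Eqs. (14) and (17) give

$$\ln\frac{p_{j+1}}{p_j}=\ln\frac{\kappa^2+(\omega_0+E)^2}{\kappa^2+(\omega_0-E)^2}+o(1)=2\operatorname{artanh}\frac1{F(E)}+o(1).\tag{27}$$

There are only $O(N/\ln^2N)$ other sectors. By Eq. (13), each contributes $O(\ln N)$ to $\ln p_j$, so their total contribution is $o(N)$. Stirling's formula gives

$$N^{-1}\ln d_j=\ln2-\int_0^s\operatorname{artanh}s'\,ds'+o(1).$$

Summing Eq. (27) in steps $\Delta s=2/N$ and normalizing $P_j=d_jp_j$ proves Result 2.

The derivative $I'(s)$ has the sign of $sF(E(s))-1$. The total spin therefore concentrates exponentially at the solution of Eq. (5). This solution obeys $Js_*<\omega_z$ exactly when $J<\omega_zF(\omega_z)$, that is, when $g<g_*$. Explicitly,

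$$s_*=\frac{2\omega_0\omega_z}{\Omega^2+\omega_z^2}\quad(g\le g_*),\qquad (Js_*)^2=2\omega_0J-\Omega^2\quad(g\ge g_*).\tag{28}$$

For $g\ne g_*$, all sectors in a small fixed neighborhood of $s_*$ are regular. The other sectors have exponentially small weight and contain $O(N)$ photons, so they do not affect the limits below.

### B. Photon number

At a superradiant point, $|\alpha|^2=\beta^2n_x^2/\Omega^2$ and $sn_x=-h/J$. Equation (21) gives $\langle a^\dagger a\rangle/N\to g^2h^2/J^2\Omega^2$. By Eq. (28), $h^2=(Js_*)^2-\omega_z^2=h_*^2$. This is the second part of Eq. (8).

In the normal phase, set $x=(a+a^\dagger)/\sqrt2$, $x'=S_x/\sqrt j$, $v=\mathcal L^*x$ and $v'=\mathcal L^*x'$. With $\tilde g=g\sqrt s$,

$$\mathcal L^*v=-2\kappa v-\Omega^2x-2\omega_0\tilde g\,x',\qquad \mathcal L^*v'=-\omega_z^2x'+2\omega_z\tilde g\,xS_z/j .$$

Replacing $S_z/j$ by $-1$ in the second-moment equations omits $j$ times a product of three factors that vanish at the south pole. Such a product has symbol $O(D^3+D/j+j^{-2})$, so the error is $o(1)$ by Eq. (21).

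To this accuracy, the stationary symmetrized moments obey

$$\langle x'v'\rangle=\langle xv'\rangle=\langle vx'\rangle=0,\qquad \langle xv\rangle=-\frac\kappa2,\qquad \langle v^2\rangle=\frac{\Omega^2}2,\qquad \langle vv'\rangle=\frac{\omega_z\tilde g}2,$$

$$\Omega^2\langle x^2\rangle+2\omega_0\tilde g\langle xx'\rangle=\frac{\Omega^2}2,\qquad \omega_z\langle xx'\rangle=2\tilde g\Big(\frac14-\langle x^2\rangle\Big).$$

Solving them gives

$$\langle a^\dagger a\rangle_j=\frac{\Omega^2}{2\omega_0^2}\Big(\langle x^2\rangle-\frac12\Big)+o(1)=\frac{\Omega^2}{8\omega_0^2}\,\frac{Js}{\omega_z-Js}+o(1).$$

This is the known Gaussian expression [4], with $g^2$ replaced by $g^2s$. Since $Js_*/\omega_z=g^2/g_*^2$, we obtain the first part of Eq. (8). The photon number thus diverges at $g_*$ with the thermal exponent $1$ discussed in Ref. [3].

### C. Atom distribution function

The state $\rho_*$ is permutation invariant. A correlator of $k$ distinct atoms therefore equals the corresponding moment of $2\mathbf S/N$, up to $O(1/N)$. By Eq. (21), this vector concentrates at

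$$s_*\mathbf n_0=-\frac{\mathbf B}{E\,F(E)} .$$

Each $\rho_j$ is unique and hence parity symmetric, so the two superradiant points have equal weight. This proves Eq. (9) and completes Result 3.

### D. Comparison with thermal equilibrium

The closed Dicke model at temperature $T$ obeys Eq. (5) with $\kappa=0$ in $J$, and with $F(E)$ replaced by $\coth(E/2T)$ [19]. For $\omega_z\ll\Omega$, our threshold (7) becomes the Curie–Weiss condition $J=2T_{\rm eff}$. The low-frequency temperature of Ref. [3] then fixes the position of the transition as well as its exponents.

At higher frequencies the two problems differ, because $F(E)$ grows again for $E>\Omega$. The polarization $s_*$ never exceeds $\omega_0/\Omega$, and it tends to zero at strong coupling. As a consequence, the photon number saturates at $N/2$. At maximal total spin it would instead be $Ng^2(1-g_c^4/g^4)/\Omega^2$, which grows without bound. Equation (8) is an exact counterpart, for two-level atoms, of the saturation found with a thermal ansatz in Ref. [15].

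## VI. Conclusion

We have solved the open Dicke model in the limit of weak frequency disorder. The main findings are:

(i) At every $N$, the disorder selects the state (14), whatever its realization.

(ii) At large $N$, the rates between total-spin sectors take the closed form (17), and the total spin obeys the large-deviation law (6).

(iii) The atoms adopt the photon distribution function at their own, finite frequency, Eq. (9).

(iv) The threshold moves from $g_c$ to $g_*$, Eq. (7). For $g_c<g<g_*$, steady-state superradiance is destroyed by infinitesimal disorder.

These statements concern infinite times. For shifts $\xi_i$ of order one, Eqs. (15) and (17) suggest that changing $s$ takes a time of order $N/\delta^2$. An initially polarized ensemble should follow the standard theory before then.

Because $\delta\to0$ is taken first, our results apply when $\delta$ decreases sufficiently fast with $N$. We have not treated fixed $\delta$ as $N\to\infty$, where the sideband argument suggests that each atom has the polarization $1/F(E_i)$ at its own frequency $E_i$. Finite-size scaling exactly at $g=g_*$ also remains open.

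## Appendix A: Steady states of the clean model

### 1. Photon moments

Photon loss contributes $-2\kappa a^\dagger a\,[w^k-(w-1)^k]$ to $\mathcal L^*w^k$. The coupling contributes a term bounded by $C\sqrt N\,w^{k-1/2}$. Hence $\mathcal L^*w^k\le-\kappa w^k+C_kN^k$ for $k\ge1$, and

$$e^{t\mathcal L^*}w^k\le e^{-\kappa t}w^k+C_kN^k .\tag{A1}$$

This also holds for $\delta\ne0$. Steady states exist by compactness, and all of them obey $\langle w^k\rangle\le C_kN^k$.

Let $f_k=\langle a^{\dagger k}a^k\rangle$ in a steady state of sector $j$. Stationarity and the Cauchy–Schwarz inequality give $\kappa f_k\le\beta\sqrt{jf_kf_{k-1}}$. Thus

$$f_k\le(\beta^2j/\kappa^2)^k .\tag{A2}$$

### 2. The eigenvalue zero

Complete positivity and the Cauchy–Schwarz inequality imply

$$\big\|w^q\,e^{t\mathcal L}(|\psi\rangle\langle\phi|)\,w^q\big\|_1^2\le\langle\psi|e^{t\mathcal L^*}w^{2q}|\psi\rangle\,\langle\phi|e^{t\mathcal L^*}w^{2q}|\phi\rangle .$$

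By Eq. (A1) and singular-value decomposition, $e^{t\mathcal L}$ is uniformly bounded in each norm $\|w^qXw^q\|_1$ with $q\ge\frac12$.

Let $\Pi_n$ project on $w\le n$. For $q=\frac12$, the same estimate shows that $e^{t\mathcal L}$ differs from the finite-rank map $X\mapsto e^{t\mathcal L}(\Pi_nX\Pi_n)$ by at most $C(e^{-\kappa t}+N/n)^{1/2}$ in norm. The semigroup is therefore quasi-compact. The generator of such a semigroup has only finitely many spectral values with nonnegative real part, each a pole of finite multiplicity [20]. Boundedness of the semigroup makes the pole at zero simple.

### 3. Operators generated by quantum jumps

Let $G=-iH-\kappa a^\dagger a$. The jump expansion is $e^{\tau\mathcal L}X=\int du\,W_uXW_u^\dagger$, with

$$W_u=(2\kappa)^{k/2}\,e^{(\tau-u_1)G}a\,e^{(u_1-u_2)G}a\cdots a\,e^{u_kG}.$$

The integral runs over $\tau\ge u_1\ge\dots\ge u_k\ge0$ and includes a sum over $k$.

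Define $a_0=a$ and $a_{m+1}=[a_m,G]$. Let $P$ be a noncommutative polynomial of fixed degree in a fixed finite set of the $a_m$, with coefficients bounded by a power of $N$. Then there is a $q_0$ such that, for each $0<\tau\le1$, some function $f(u)$ satisfies

$$\int du\,f\,W_u=P+\mathcal E,\qquad \|w^q\mathcal E\,w^{-q-q_0}\|\le C_q\tau\ \ (q\in\mathbb R),\qquad \|f\|_{L^2}\le(N/\tau)^C .\tag{A3}$$

To prove this, note that the commutator estimate used for Eq. (A1) gives $\|w^qe^{tG}w^{-q}\|\le C_q$ for $0\le t\le1$. Each derivative $\partial/\partial u_i$ replaces the $i$th factor $a_m$ by $a_{m+1}$. All derivatives of $W_u$ are thus bounded by powers of $w$, and for a multi-index $m$,

$$\partial_u^mW_u\big|_{u=0}=(2\kappa)^{k/2}e^{\tau G}a_{m_1}\cdots a_{m_k}.$$

Choose a polynomial $f$ on the $k$-jump simplex with

$$\int du\,f\,u^{m'}=(2\kappa)^{-k/2}\,m!\,\delta_{mm'}\qquad\text{for }|m'|\le|m| .$$

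By scaling, we can take $|f|\le C\tau^{-|m|-k}$. Taylor's formula then gives the monomial $a_{m_1}\cdots a_{m_k}$, with an error of order $\tau$ times a power of $w$. Linear combinations give Eq. (A3).

The same $f$ works if $G$ is replaced throughout by $G+T$, where $T$ is an atomic operator of norm at most $C$.

All collective spin operators are polynomials of the allowed kind, because

$$S_x=\frac{i\sqrt N}{2g}\big[a_1+(\kappa+i\omega_0)a_0\big],\qquad S_y=-\frac{[S_x,G]}{\omega_z},\qquad S_z=-i[S_x,S_y].\tag{A4}$$

### 4. Uniqueness

We follow the usual irreducibility argument [21]. The sector $j=0$ is an empty damped cavity, with the vacuum as its only steady state.

For $j>0$, non-uniqueness would give two steady states $\rho',\rho''$ with orthogonal supports. Then $\rho'^{1/2}W_u\rho''^{1/2}=0$ for almost every $u$. Letting $\tau\to0$ in Eq. (A3) gives $\rho'^{1/2}P\rho''^{1/2}=0$ for every polynomial $P$.

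These polynomials include $a$ and all spin matrices. They also include $a^\dagger$, since $[S_y,G]=\omega_zS_x-2gS_z(a+a^\dagger)/\sqrt N$. By Eq. (A2), the normally ordered series for any photon matrix unit $|m\rangle\langle m'|$ converges between $\rho'^{1/2}$ and $\rho''^{1/2}$. Thus $\rho'^{1/2}O\rho''^{1/2}=0$ for every matrix unit $O$ on $\mathcal H_j$, which is impossible.

## Appendix B: Bounds valid in every sector

### 1. Decay of coherences

Let $\phi\in\mathcal H_j$ and $\psi\in\mathcal H_{j'}$, with $j'\ne j$, be unit vectors in the range of $\Pi_n$, where $n\ge N$. Write

$$\|e^{\tau\mathcal L}(|\psi\rangle\langle\phi|)\|_1=1-\eta .$$

By duality, some contraction $U$ satisfies $\int du\,\langle W_u\phi|UW_u\psi\rangle=1-\eta$. It follows that

$$\int du\,\|W_u\phi-UW_u\psi\|^2\le2\eta .$$

Apply Eq. (A3) to

$$P=\frac{\mathbf S^2-j'(j'+1)}{j(j+1)-j'(j'+1)},$$

for which $P\phi=\phi$ and $P\psi=0$. The Cauchy–Schwarz inequality gives

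$$1\le(N/\tau)^C\sqrt{2\eta}+C\tau n^{q_0}.$$

Choose $\tau=n^{-q_0-1}$. Then $\eta\ge n^{-b}$ for a fixed $b\geq1$, provided $n$ exceeds a constant $n_0$.

By singular-value decomposition, the same contraction holds for any coherence of the form $\Pi_nX\Pi_n$. It persists up to time $1$, since the trace norm cannot increase. For $X_k=e^{k\mathcal L}X$, the part outside the cutoff is controlled by the weighted bound of Appendix A2. Thus

$$\|X_{k+1}\|_1\le(1-n^{-b})\|X_k\|_1+Cn^{-q}\|w^qXw^q\|_1 ,$$

and iteration gives

$$\|X_k\|_1\le e^{-k/n^b}\|X\|_1+Cn^{b-q}\|w^qXw^q\|_1 .$$

Take $q=5b$ and $n=k^{1/2b}$. This proves Eq. (12) for $k\ge\max(N,n_0)^{2b}$. At earlier times, the bound $\|X_k\|_1\le N^{-2q}\|w^qXw^q\|_1$ suffices. The upper bound in Eq. (13) follows from Eqs. (12) and (A1).

### 2. Lower bound on the rates

Let $\mathbf T=\mathbf T^\pm$, restricted to map sector $j$ into its neighbor, so that a product of two of its components vanishes. We use the resolvent decomposition of Kipnis and Varadhan [22]. For $0<\nu\le1$, define

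$$Y=\int_0^\infty dt\,e^{-\nu t}e^{t\mathcal L^*}T_z,\qquad \Gamma(\nu)=2\,\mathrm{Re}\langle Y^\dagger T_z\rangle_j .$$

Then $\mathcal L^*Y=\nu Y-T_z$, and $\Gamma(\nu)\to\Gamma_j^\pm$ as $\nu\to0$. By Eq. (12), $\|w^{-q}Yw^{-q}\|\le C$ uniformly in $\nu$.

In the Heisenberg picture of the system and the radiated field, consider

$$\Xi=Y(\tau)-Y(0)+\int_0^\tau T_z(t)\,dt .$$

By the quantum regression formula, $\Xi-\nu\int_0^\tau Y(t)\,dt$ has orthogonal stationary increments. Its mean square is

$$-2\tau\,\mathrm{Re}\langle Y^\dagger\mathcal L^*Y\rangle_j=\tau\big[\Gamma(\nu)-2\nu\langle Y^\dagger Y\rangle_j\big].$$

The subtracted term has mean square at most $\nu^2\tau^2\langle Y^\dagger Y\rangle_j$. For $\tau\le1$, it follows that $\langle\Xi^\dagger\Xi\rangle\le2\tau\Gamma(\nu)$.

Replacing $G$ by $G+T_z$ changes $W_u$ to $W_u+W_u'$, where $W_u'$ contains one insertion of $T_z$. In the photon-counting basis, the last inequality reads

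$$\int du\,\big\|(W_u'+YW_u-W_uY)\rho_j^{1/2}\big\|_2^2\le2\tau\,\Gamma(\nu).\tag{B1}$$

With the modified $G$, the first two polynomials in Eq. (A4) evaluate to $S_x$ and $S_y'=S_y+iT_y/\omega_z$. The commutation relations of a vector operator give

$$[S_y',[S_y',S_x]]-S_x=\frac{2i}{\omega_z}T_x,\qquad [T_x,S_y']=iT_z,\qquad [T_z,S_x]=iT_y .$$

Each component $T_l$ is therefore a polynomial covered by Eq. (A3). The diagonal and off-diagonal blocks of that equation give $\int fW_u=\mathcal E$ and $\int fW_u'=T_l+\mathcal E'$.

Integrate the operator in Eq. (B1) against $f$, and multiply on the left by $w^{-q_1}$, with $q_1=q+q_0$. The terms $\mathcal E'$, $Y\mathcal E$ and $\mathcal EY$ each contribute at most $\tau N^C$. As $\nu\to0$ we obtain

$$\|w^{-q_1}T_l\,\rho_j^{1/2}\|_2\le(N/\tau)^C\sqrt{\Gamma_j^\pm}+\tau N^C .\tag{B2}$$

The scalar $\sum_lT_l^\dagger T_l$ is at least $2/3$. By Jensen's inequality, $\langle w^{-2q_1}\rangle_j\ge cN^{-2q_1}$. The left side of Eq. (B2) thus exceeds $cN^{-q_1}$ for some $l$. Taking $\tau$ to be a sufficiently high inverse power of $N$ proves $\Gamma_j^\pm\ge N^{-C}$.

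For $\Gamma_j^0$, keep $N$ fixed and use two copies of $\mathcal H_j$. Let $\mathbf T=\mathbf S/j$ map the first copy to the second, and use $T_z-\langle S_z\rangle_j/j$ as the insertion. The constant drops out of all commutators. Appendix A2 bounds $Y$ uniformly in $\nu$, because the insertion has zero mean. Equation (B2), now with $N$-dependent constants, gives $\Gamma_j^0>0$.

## Appendix C: Localization of the Husimi measure

We prove Eq. (21) from the stationarity condition

$$\int\big(\dot\varphi+\mathcal Q\varphi/j\big)\,d\mu=0 .\tag{C1}$$

Equation (A2) gives

$$\int e^{j|\alpha|^2/2}d\mu=2\langle2^{a^\dagger a}\rangle_j\le2e^{\beta^2j/\kappa^2}.$$

All symbols can therefore be cut off outside a fixed bounded region, with negligible error. We work inside that region, and let $\ell(z)$ be the distance to the nearest fixed point, stable or not.

### 1. A strict Lyapunov function

Let $h_k$ be the $k$th derivative of $h$ along the flow. Equation (19) implies

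$$h_2+2\kappa h_1+\Omega^2(h+Jsn_x)=0.\tag{C2}$$

The function

$$\Phi_0=\frac{h_1^2+\Omega^2h^2}{2Js\,\Omega^2}+hn_x+\omega_zn_z$$

therefore obeys $\dot\Phi_0=-2\kappa h_1^2/(Js\,\Omega^2)$.

The pair $h_1,h_2$ determines $\dot\alpha$ linearly. Differentiating Eq. (C2) once and twice expresses $\dot n_x=-\omega_zn_y$ and $\dot n_y$ linearly in $h_1,\dots,h_4$. Also $\dot n_z=hn_y$. Hence

$$|h_5|\le C|\dot z|,\qquad |\dot z|\le C\sum_{k=1}^4|h_k| .$$

Furthermore, $|\dot z|$ controls $|\dot\alpha|$, $|n_y|$ and $|n_x(\omega_z+Jsn_z)|$. In a regular sector this implies $|\dot z|\ge c\,\ell$.

As in hypocoercivity theory [23], we add small cross terms:

$$\Phi=\Phi_0-\eta^3h_1h_2-\eta^5h_2h_3-\eta^6h_3h_4 .$$

The derivative $\dot\Phi$ contains the negative squares $\dot\Phi_0-\eta^3h_2^2-\eta^5h_3^2-\eta^6h_4^2$. Each remaining term, namely $\eta^3h_1h_3$, $\eta^5h_2h_4$ and $\eta^6h_3h_5$, is bounded by $C\sqrt\eta$ times the magnitude of their sum. Choosing $\eta$ to be a suitable inverse power of $\ln N$ gives

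$$\dot\Phi\le-c|\dot z|^2\le-c\,\ell^2 .\tag{C3}$$

### 2. Localization at the fixed points

Let $\vartheta$ be a smooth cutoff that vanishes for $\ell<r/2$ and equals one for $\ell>r$. The five functions

$$\Phi^{(m)}=\Phi+\tfrac14mr^4\vartheta,\qquad m=0,\dots,4,$$

all satisfy Eq. (C3), because $r^4|\dot\vartheta|\le Cr^2|\dot z|^2$. They take the same values at the fixed points, of which there are at most four.

Let $\Delta_m(z)$ be the distance from $\Phi^{(m)}(z)$ to that set of values. If $\ell(z)>r$, the pigeonhole principle gives $\Delta_m(z)\ge r^4/8$ for some $m$. Conversely, $\Delta_m\ge r^4/16$ implies $\ell\ge cr^4$, and hence $\dot\Phi^{(m)}\le-cr^8$.

Take levels $r^4/8=b_0>b_1>\dots>b_k=r^4/16$, equally spaced. In Eq. (C1), use a smooth nondecreasing function of $\Phi^{(m)}$ with slope one where $\Delta_m\ge b_i$, and slope zero where $\Delta_m\le b_{i+1}$. Its second derivative is at most $Cr^{-4}$. Up to negligible terms, this gives

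$$\mu(\Delta_m\ge b_i)\le\frac{C}{j\,r^{12}}\,\mu(\Delta_m\ge b_{i+1})\le CN^{-2/5}\mu(\Delta_m\ge b_{i+1}).$$

Since $k$ is arbitrary, $\mu(\ell>r)$ is negligible.

Let $\chi$ be a smooth cutoff of radius $c$, equal to one near a single fixed point $z_0$. Define $\mu_0=\int\chi\,d\mu$ and $\mu_2=\int\chi\,\ell^2d\mu$. Terms containing derivatives of $\chi$ are now negligible. Equation (C1) with $\varphi=\chi\Phi$ therefore gives

$$\mu_2\le C\mu_0/j+\text{negligible}.\tag{C4}$$

### 3. Exclusion of the unstable points

Every unstable point is a pole, with $n_{0z}=\pm1$. Choose a root of Eq. (20) with $\mathrm{Re}\,\Lambda>0$, and define

$$O=\frac{S_y}j-\frac{\Lambda S_x}{\omega_zj}-\frac{\beta n_{0z}}{\sqrt j}\left[\frac a{\Lambda+\kappa+i\omega_0}+\frac{a^\dagger}{\Lambda+\kappa-i\omega_0}\right].$$

Direct substitution gives the exact relations

$$\mathcal L^*O=\Lambda O-\frac{\beta(a+a^\dagger)}{\sqrt j}\Big(\frac{S_z}j-n_{0z}\Big),\qquad \big|[a,O]\big|^2=\frac{\beta^2}{j\,|\Lambda+\kappa-i\omega_0|^2}\ge\frac cj .$$

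Apply Eq. (22) to $O$, and integrate the symbols of both sides against $\chi\,d\mu$. The terms behave as follows.

- The left side is negligible, by Eq. (C1).
- The term $2\,\mathrm{Re}\,\Lambda\;O^\dagger O$ gives $2\,\mathrm{Re}\,\Lambda\,\langle O^\dagger\hat\chi O\rangle_j\ge0$, up to negligible derivatives of $\chi$.
- The commutator term gives at least $c\mu_0/j$.
- The remaining terms have three factors that vanish at $z_0$. Their symbols are $O(\ell^3+\ell/j+j^{-2})$, so by Eq. (C4) they contribute at most $Cr\mu_0/j$, plus negligible terms.

Thus $(c-Cr)\mu_0/j$ is bounded by a negligible quantity. Since $Cr/c\to0$, the weight $\mu_0$ of each unstable point is negligible. Together with Eq. (C4) at the stable points, this proves Eq. (21).
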